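\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\BH}{\widehat{\mathbb B}}
\newcommand{\cnf}{\mathsf{Cnf}}
\newcommand{\brw}{\mathsf{Brw}}
\newcommand{\ord}{\mathsf{Ord}}
\newcommand{\bord}{\mathsf{Bord}}
\newcommand{\pord}{\mathsf{Pord}}
\newcommand{\suc}{\mathsf{succ}\,}
\newcommand{\LEM}{\mathsf{LEM}}
\newcommand{\OA}{\mathsf{OA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\fix}{\mathsf{fix}}
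\newcommand{\rec}{\mathsf{rec}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\tv}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\odiv}{\mathbin{\mathsf{div}}}
\newcommand{\defeq}{\vcentcolon\equiv}

\title{Constructive Ordinals with Classical Arithmetic\\ in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical ordinals are wellfounded, have suprema, and carry a rich arithmetic.
The established constructive notions keep only part of this. Notation systems
lack suprema, while for extensional wellfounded orders, subtraction, division,
general exponentiation and even monotonicity of the successor imply excluded
middle. We construct a type of ordinals in homotopy type theory that has all
three features, predicatively and without choice. It is a quotient
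inductive-inductive type whose comparisons take values in the initial complete
Boolean algebra. Its order is wellfounded in the usual inductive sense, it has
all small suprema, and it supports classical transfinite recursion, including
case distinctions and bounded searches for least elements. Every Horn law with a
classical proof by transfinite induction is true of it. With propositional
resizing, so is every finitary Horn law provable in $\ZFC$. Essentially
disjunctive laws are constructive taboos. Cantor normal forms, Brouwer trees and
extensional wellfounded orders all map into the new type in a way that preserves
their arithmetic.
\end{abstract}

\section{Introduction}

An argument by ordinals usually has two halves. One calculates, in order to show
that some measure decreases, and one then appeals to wellfoundedness.
Constructively, these halves have seemed to pull in opposite directions as soon
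as infinite suprema are involved. Kraus, Nordvall Forsberg and Xu
\cite{KNX21,KNX23} make the tension precise for three notions of ordinals in
homotopy type theory. Cantor normal forms ($\cnf$) calculate like classical
ordinals, but have no limits. Brouwer trees ($\brw$) have limits, but only of
strictly increasing sequences. Extensional wellfounded orders ($\ord$) have all
small suprema, but their successor is monotone only if excluded middle holds.

Later work has examined the operations one at a time. De Jong, Kraus, Nordvall
Forsberg and Xu \cite{exp} construct exponentiation on $\ord$ for positive bases,
and show that general exponentiation, subtraction, division and logarithms are
taboos. Other notions recover particular laws. The plump ordinals of Taylor
\cite{Taylor} and the corresponding free algebras of Joyal and Moerdijk \cite{JM}
have a monotone successor, and the ordinals of Coquand, Lombardi and Neuwirth
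\cite{CLN} satisfy several further consequences of linearity. The latter authors
remark that reasonable axioms may still be missing from their list. Recent uses
of $\ord$ for transfinite recursion \cite{vdB} have to avoid least elements and
case distinctions throughout.

The goal of this paper is to recover classical ordinal arithmetic all at once.
Linearity is out of reach, but most of what one uses when calculating consists of
\emph{Horn laws}: some equations and inequalities imply another. We construct a
wellfounded type $\bord$ of \emph{Boolean ordinals} that has all small suprema,
the classical operations, and their classical Horn laws.

The idea is that a comparison $x\le y$ should have a truth value in a Boolean
algebra. For the arithmetic, any complete Boolean algebra would do, as is
familiar from forcing \cite{Bell}. The difficulty is to obtain wellfoundedness in
the actual constructive sense. For the obvious candidate, the algebra of
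$\neg\neg$-stable propositions, wellfoundedness implies Markov's principle. We
show that it is provable for the \emph{initial} algebra.

Several ingredients have a history. The closest predecessor is Martin-L\"of
\cite[Chapter 3]{ML}, who compares countable trees in a classical infinitary
sequent calculus; see also \cite[Section 5.2]{CLN}. Our \emph{pure} ordinals are
an analogue of his. Presenting ordinals as a free sup-lattice with a successor is
due to Joyal and Moerdijk \cite{JM}. Making a frame Boolean relative to the goal
of a proof is the device behind Barr's theorem \cite{Barr} and Friedman's
translation \cite{Friedman}. Friedman and \v{S}\v{c}edrov \cite{FS} transfer
classical wellfoundedness proofs for recursive orders, and Blechschmidt \cite{Ble}
uses generic sequences and Boolean extensions to read transfinite arguments
constructively. To our knowledge, the type $\bord$, its wellfoundedness and the
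transfer theorems for it are new.

\paragraph*{Contributions}
\begin{itemize}
\item We define $\bord$ as a quotient inductive-inductive type and prove that its
  order is wellfounded (Theorem~\ref{thm:wf}).
\item We show that classical recursive definitions can be carried out on $\bord$,
  and that classically provable Horn laws are true of it
  (Theorems~\ref{thm:rec}, \ref{thm:transfer} and~\ref{thm:zfc}). This gives
  subtraction, division, logarithms, exponentiation with every base, natural sums
  and products, and infima.
\item We identify what is lost. Essentially disjunctive laws are taboos
  (Theorem~\ref{thm:disj}), and so is extensionality of $<$, although it holds on
  a subtype closed under the usual arithmetic (Theorem~\ref{thm:ext}).
\item We interpret $\cnf$, $\brw$ and $\ord$ in $\bord$, and prove that $\bord$
  and $\cnf$ satisfy exactly the same Horn laws of addition and multiplication
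  (Theorems~\ref{thm:maps} and~\ref{thm:cnf}).
\end{itemize}

\paragraph*{Full Proofs}
The main text gives statements and the ideas behind them. Complete proofs are in
the appendix. They have not been checked by a proof assistant.

\section{Underlying Theory and Notation}

Our setting is homotopy type theory \cite{HoTT} with infinitary quotient
inductive-inductive types \cite{QIIT,KK}, which eliminate into every universe.
Types in $\UU_0$ are called \emph{small}. We use no choice principle, and assume
propositional resizing only in Theorem~\ref{thm:zfc}. The connectives $\exists$
and ``or'' are truncated, and $\LEM$ is excluded middle for small propositions.

As in \cite{KNX21}, accessibility is defined inductively: $x$ is
\emph{accessible} if every $y<x$ is. A relation is \emph{wellfounded} if all
elements are accessible, and \emph{extensional} if elements with the same
predecessors are equal. We take $\cnf$, $\brw$, $\ord$ and their operations from
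\cite{KNX21}, and small suprema and exponentiation on $\ord$ from \cite{exp}.

\section{Two Inductive Constructions}

We first construct the truth values, and then the ordinals.

\subsection{Truth Values as an Initial Boolean Algebra}

Let $\BB:\UU_1$ be the initial Boolean algebra with joins of small families. This
is the quotient inductive-inductive type whose constructors are the operations
and laws of such an algebra. It has a unique homomorphism preserving small joins
to every other such algebra, in any universe. We write $\bot,\top$ for its
bounds. A small proposition $P$ has the truth value
$\tv P\defeq\bigvee_{p:P}\top$.

\begin{lemma}\label{lem:barr}
The map $P\mapsto\tv P$ preserves finite conjunctions, finite disjunctions and
small existential quantifiers. If $\tv P\le\tv Q$, then $P\to Q$. In particular,
$\bot\neq\top$.
\end{lemma}

Negation need not be preserved: the complement $\neg\tv P$ has been added freely,
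and is in general larger than $\tv{\neg P}$.

\subsection{Boolean Ordinals as a Quotient Inductive-Inductive Type}

A \emph{module} is a partially ordered set $X$ with small joins and an operation
$*:\BB\to X\to X$ such that
\[
\top*u=u,\quad b*(c*u)=(b\wedge c)*u,\quad
b*\bigvee_i u_i=\bigvee_i b*u_i,\quad
\Bigl(\bigvee_i b_i\Bigr)*u=\bigvee_i b_i*u .
\]
We write $0$ for the empty join. One should read $b*u$ as ``$u$ if $b$, and $0$
otherwise''. For example, $\BB$ is a module with $b*c\defeq b\wedge c$.

\begin{definition}[Boolean ordinals]
The type $\bord:\UU_1$, with its order $\le$, is the initial module equipped with
a function $\mathsf{succ}:\bord\to\bord$ such that
\begin{equation}\label{eq:succ}
b*x\le y\;\to\;b*\suc x\le\suc y .
\end{equation}
We write $x<y$ for $\suc x\le y$.
\end{definition}

The point constructors are thus $\bigvee$, $*$ and $\mathsf{succ}$, and a
proposition is proved for all Boolean ordinals by treating these three cases.
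Numerals are defined from $0$ and $\mathsf{succ}$, and
$\omega\defeq\bigvee_{n:\N}n$. Being \emph{pure} is the least proposition-valued
predicate on $\bord$ that is closed under $\bigvee$ and $\mathsf{succ}$. We write
$\pord$ for the subtype of pure ordinals.

\section{Order and Arithmetic of Boolean Ordinals}

\subsection{General Properties}

The definition mentions neither linearity nor truth values of comparisons. Both
come out of an encode-decode argument.

\begin{theorem}\label{thm:compare}
For all $x,y:\bord$, there is $\val{x\le y}:\BB$ such that
$b*x\le y\leftrightarrow b\le\val{x\le y}$. With
$\val{x<y}\defeq\val{\suc x\le y}$, we have
\begin{align*}
\val{\textstyle\bigvee_i x_i\le y}&=\textstyle\bigwedge_i\val{x_i\le y}, &
\val{x<\textstyle\bigvee_i y_i}&=\textstyle\bigvee_i\val{x<y_i},\\
\val{b*x\le y}&=\neg b\vee\val{x\le y}, &
\val{x<b*y}&=b\wedge\val{x<y},\\
\val{x\le y}&=\neg\val{y<x}, &
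\val{x<\suc y}&=\val{x\le y}.
\end{align*}
Moreover, $\val{x\le y}\wedge\val{y\le z}\le\val{x\le z}$ and
$\val{x<y}\le\val{x\le y}$.
\end{theorem}

We put $\val{x=y}\defeq\val{x\le y}\wedge\val{y\le x}$, so that $b\le\val{x=y}$
means $b*x=b*y$. Each of $x\le y$, $x<y$ and $x=y$ holds if and only if its value
is $\top$. It follows that $<$ is contained in $\le$ and absorbs $\le$ on both
sides, and that $\mathsf{succ}$ is a monotone strong successor in the sense of
\cite{KNX21}. For $\ord$, absorption on the left and monotonicity are both
equivalent to $\LEM$.

\subsection{Wellfoundedness and Extensionality}

The following theorem is the reason why $\bord$ is a type of ordinals, and not
only a model of a classical theory.

\begin{theorem}\label{thm:wf}
The relation $<$ on $\bord$ is wellfounded.
\end{theorem}

The proof for $\brw$ uses that an element below a limit lies below a member of
the sequence. This step is not available here, because a join of truth values can
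be $\top$ without any of them being $\top$. Instead, we build a second Boolean
algebra from the finite descending chains in $\bord$. It contains a generic
infinite descending chain, and its bottom element expresses accessibility. By
initiality, $\BB$ maps into this algebra, and induction on $\bord$ then refutes
the generic chain. The choice of $\BB$ matters:

\begin{proposition}\label{prop:mp}
If $\BB$ is replaced by the algebra of $\neg\neg$-stable small propositions in
the definition of $\bord$, then wellfoundedness of $<$ implies Markov's
principle.
\end{proposition}

An ordinal such as $b*1$ has no predecessor unless $b=\top$. Extensionality
therefore needs purity.

\begin{theorem}\label{thm:ext}
The relation $<$ is extensional on $\pord$, so that $\pord$ is a (large)
extensional wellfounded order. It is extensional on $\bord$ if and only if $\LEM$
holds.
\end{theorem}

\subsection{Transfinite Recursion}

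A function $f:X\to Y$ between modules is \emph{local} if $b*u=b*v$ implies
$b*f\,u=b*f\,v$. On $\bord$, this says that $\val{x=y}\le\val{f\,x=f\,y}$; no
monotonicity is required. Products of modules are modules, and so is the type
$\Loc(X,Y)$ of local functions, with the pointwise structure. The
\emph{restriction} of $f:\Loc(\bord,X)$ to $x$ is
\[
f\res x\defeq\lambda y.\,\val{y<x}*f\,y .
\]
An operator $G$ on $\Loc(\bord,X)$ is \emph{contractive} if $f\res x=g\res x$
implies $G\,f\,x=G\,g\,x$.

\begin{theorem}\label{thm:rec}
Let $X$ be a module.
\begin{enumerate}
\item[(a)] For $f:\Loc(\bord,X)$ and $x:\bord$, the values of $f\res x$ have a
  join $\sup_{y<x}f\,y$. It is local in $f$ and $x$.
\item[(b)] Every contractive $G$ has a unique fixed point $\fix\,G$. If $G'$ is
  also contractive and $b*G\,f=b*G'f$ for all $f$, then $b*\fix\,G=b*\fix\,G'$.
\end{enumerate}
\end{theorem}

The join in (a) is indexed by the large type $\bord$, so it is not provided by
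the constructors. For $X\defeq\BB$, it gives truth values to bounded quantifiers.

\subsection{Arithmetic}

We now fix a classical theory in which ordinal arithmetic can be developed.

\begin{definition}[the theory $\OA$]
The theory $\OA$ has a sort of ordinals. It may also have \emph{index sorts},
which stand for given small types and may be empty, together with symbols for
given functions between these types, small predicates on them, and functions from
them to $\bord$. The remaining ordinal terms are
\[
x\quad 0\quad\omega\quad\suc u\quad u\vee v\quad[\varphi]\,u\quad
\sup_{y<u}v\quad\sup_{i:I}v\quad F(u_1,\dots,u_k),
\]
where $\varphi$ is a formula whose ordinal quantifiers are bounded by terms. The
symbols $F$ are introduced one at a time, each with a defining term $u(\vec x)$
that may mention $F$. The logic is classical, and the axioms are:
\begin{itemize}
\item $<$ is a strict linear order with reflexive closure $\le$, least element
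  $0$, successor function $\mathsf{succ}$, and least limit $\omega$;
\item $\vee$ and $\sup$ denote least upper bounds, and $[\varphi]\,u$ is $u$ if
  $\varphi$ holds and $0$ otherwise;
\item $F(\vec x)=u'$, where $u'$ is the defining term with every call $F(\vec v)$
  replaced by $[\vec v<_{\mathrm{lex}}\vec x]\,F(\vec v)$;
\item transfinite induction for all formulas.
\end{itemize}
A formula is \emph{positive} if it is built from $u=v$, $u\le v$ and $u<v$ by
conjunction and universal quantification. A \emph{Horn law} is the universal
closure of an implication between positive formulas. It is \emph{finitary} if
both are conjunctions of atoms and no index sorts are involved.
\end{definition}

\begin{theorem}\label{thm:transfer}
Every term of $\OA$ denotes a local function on $\bord$, where $[\varphi]\,u$
denotes $\val\varphi*u$. Every Horn law provable in $\OA$ is true in $\bord$.
\end{theorem}

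For example, the following are definitions in $\OA$:
\begin{align*}
x+y&=x\vee\sup_{z<y}\suc(x+z), & y-x&=\sup_{z<y}\,[x+z<y]\,\suc z,\\
x\cdot y&=\sup_{z<y}\,(x\cdot z+x), & y\odiv x&=\sup_{z\le y}\,[x\cdot z\le y]\,z,\\
x^y&=[y=0]\,1\vee\sup_{z<y}\,(x^z\cdot x), & \log_x y&=\sup_{z\le y}\,[x^z\le y]\,z,
\end{align*}
\[
x\oplus y=\sup_{z<x}\suc(z\oplus y)\vee\sup_{z<y}\suc(x\oplus z).
\]
The least $y<x$ that satisfies $\varphi$, or $x$ if there is none, is
$\sup_{y<x}[\forall z\le y.\,\neg\varphi(z)]\,\suc y$. This defines infima. It
also defines the natural product $x\otimes y$, as the least $z$ with
$(x'\otimes y)\oplus(x\otimes y')<z\oplus(x'\otimes y')$ for all $x'<x$ and
$y'<y$; the supremum of the successors of the left-hand sides bounds the search.
The usual inductive proofs, as in \cite{Sierpinski}, now apply.

\begin{corollary}\label{cor:arith}
In $\bord$, addition and multiplication are associative and monotone in both
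arguments, and
\begin{gather*}
x\le y\to x+(y-x)=y,\qquad
0<x\to x\cdot(y\odiv x)\le y<x\cdot(y\odiv x)+x,\\
x^0=1,\qquad x^{y+z}=x^y\cdot x^z,\qquad x^{y\cdot z}=(x^y)^z,\qquad 0<y\to0^y=0,\\
1<x\to0<y\to x^{\log_x y}\le y<x^{\log_x y+1}.
\end{gather*}
The operations $\oplus$ and $\otimes$ form a commutative semiring with
cancellative addition. Inhabited small families have infima, and $\mathsf{succ}$
preserves them.

The subtype $\pord$ is closed under $+$, $\cdot$, $\oplus$ and exponentiation
with positive base, and so inherits all finitary Horn laws about these
operations.
\end{corollary}

Theorems~\ref{thm:wf} and~\ref{thm:transfer} together let us use a classically
justified measure in a constructive termination proof. A formula is
\emph{geometric} if it is built from the predicates on index sorts by finite
conjunctions, finite disjunctions and existential quantification over index
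sorts.

\begin{corollary}\label{cor:term}
Let $\Gamma$ be a set of true sentences $\forall\vec\imath.\,\gamma\to\delta$,
where $\vec\imath$ ranges over index sorts, $\gamma$ is geometric, and $\delta$
is geometric or positive. Let $\prec$ be a relation on an index sort. If
$\OA+\Gamma$ proves $j\prec i\to u(j)<u(i)$ for some term $u$, then $\prec$ is
wellfounded.
\end{corollary}

The measure $u$ may branch on undecidable predicates and search for least
counterexamples. It may also use the rank function of any small relation already
known to be wellfounded.

In an impredicative setting, the classical proof can use all of set theory. We
read the terms of $\OA$ in $\ZFC$ by performing the same recursions on von
Neumann ordinals.

\begin{theorem}\label{thm:zfc}
Assume propositional resizing. Every finitary Horn law provable in $\ZFC$ is true
in $\bord$.
\end{theorem}

For the proof, we repeat the construction of $\bord$ one universe higher, over
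the completion of $\BB$. The result behaves like a weakly inaccessible cardinal,
so the constructible hierarchy along it is a model of $\ZFC$ that contains
$\bord$.

\subsection{Disjunctive Laws}

A law with a disjunctive conclusion follows from a Horn law if one of the
disjuncts always holds. If each of them has a counterexample, the law is a taboo.

\begin{theorem}\label{thm:disj}
Let $\varphi(\vec x)$ be a conjunction of atoms and let
$\psi_1(\vec x),\dots,\psi_m(\vec x)$ be atoms. Suppose that for each $j$ there
is a tuple $\vec a_j$ in $\bord$ at which $\varphi$ has value $\top$ and $\psi_j$
has value $\bot$. If
\[
\forall\vec x.\ \varphi\to(\psi_1\text{ or }\cdots\text{ or }\psi_m)
\]
is true in $\bord$, then for all small propositions
$\mathbf 0=P_0\to P_1\to\dots\to P_m=\mathbf 1$ there exists $j$ with
$P_j\to P_{j-1}$.
\end{theorem}

The conclusion fails in the linear Kripke model with $m$ nodes, and for $m=2$ it
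is $\LEM$. Thus $\LEM$ follows if $\le$ is connex, if every ordinal is zero or
positive, or if $x<y\vee z$ implies that $x<y$ or $x<z$.

\section{Interpretations of the Other Notions}

\subsection{Ranks}

The embedding of $\brw$ into $\ord$ in \cite{KNX21} does not commute with
successors constructively, and only over-approximates sums and products. With
$\bord$ as the target, these defects disappear. Let $\alpha_{/a}$ be the initial
segment of $\alpha:\ord$ below $a$. We define maps into $\pord$ by
\begin{gather*}
\rk(\mathsf{zero})\defeq0,\qquad\rk(\suc x)\defeq\suc\rk(x),\qquad
\rk(\mathsf{limit}\,f)\defeq\textstyle\bigvee_n\rk(f\,n)\qquad\text{on }\brw,\\
\rk(\alpha)\defeq\textstyle\bigvee_{a:\alpha}\suc\rk(\alpha_{/a})\qquad\text{on }\ord,
\end{gather*}
and on $\cnf$ by composition with the embedding $\cnf\to\brw$ of
\cite[Section 5.1]{KNX21}.

\begin{theorem}\label{thm:maps}
All three maps preserve $<$, $\le$, zero, successor, addition, multiplication and
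exponentiation with base $\omega$. The map on $\cnf$ reflects $<$, $\le$ and $=$.
The map on $\ord$ preserves small suprema and exponentiation with any positive
base. It is injective if and only if $\LEM$ holds, and is then an equivalence.
\end{theorem}

In particular, Boolean ordinals are the usual ordinals in a classical setting.

\subsection{Cantor Normal Forms Have the Same Laws}

One of the motivating questions of \cite{KNX21} is whether notations and
infinitary ordinals obey the same rules. For addition and multiplication, we can
give an exact answer, which does not refer to provability and does not need
resizing.

\begin{theorem}\label{thm:cnf}
A finitary Horn law whose terms are built from $0$, $1$, $\omega$, $+$ and
$\cdot$ is true in $\bord$ if and only if it is true in $\cnf$.
\end{theorem}

Exponentiation has to be left out, since $x<\omega^x$ holds in $\cnf$ and fails
at $\varepsilon_0$.

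\section{Conclusions and Future Directions}

We have seen that wellfoundedness, arbitrary small suprema and the Horn theory of
classical ordinal arithmetic are constructively compatible. The taboos found for
subtraction, division and monotonicity in \cite{KNX21,exp} are therefore specific
to $\ord$. The price of avoiding them is that a Boolean ordinal is not determined
by its predecessors unless it is pure, and that an inequality
$x<\bigvee_iy_i$ provides no index $i$.

The type $\bord$ is large because its joins range over all small types. If both
constructions are restricted to empty, binary and $\N$-indexed joins, one obtains
a \emph{small} type of countable ordinals. Theorems~\ref{thm:compare},
\ref{thm:wf} and~\ref{thm:rec}, and the finitary case of
Theorem~\ref{thm:transfer}, hold for it with the same proofs.

Our transfer theorems cover operations defined by recursion. They say nothing
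about operations that refer to cardinals, such as collapsing functions. We do not
know whether the supremum of the countable Boolean ordinals is regular enough, in
the Boolean-valued sense, for the classical treatment of such functions to apply
unchanged. It would also be useful to implement Theorem~\ref{thm:transfer} as a
tactic.

\appendix
\section*{Appendix}

The proofs are grouped by subject:
\begin{itemize}
\item Appendix~\ref{app:bool} treats Boolean algebras;
\item Appendix~\ref{app:order} treats the order on $\bord$;
\item Appendix~\ref{app:arith} treats recursion and the transfer theorems;
\item Appendix~\ref{app:maps} treats the interpretations.
\end{itemize}

\section{Proofs about Truth Values}\label{app:bool}

Recall that in any Boolean algebra, binary meets distribute over all joins that
exist. We use the following standard construction three times.

\begin{lemma}\label{lem:bool}
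Let $(C,\sqsubseteq)$ be a preorder in a universe $\mathcal V$, and let $Z$ be an
upward closed $\mathcal V$-valued predicate on $C$. For another such predicate
$P$, put $P^\circ(c)\defeq\forall d\sqsupseteq c.\,P(d)\to Z(d)$. The predicates
with $P=P^{\circ\circ}$ form a Boolean algebra under inclusion. Its bottom is
$Z$, complements are given by $P^\circ$, and $\mathcal V$-indexed meets and joins
by $\bigcap_iP_i$ and $(\bigcup_iP_i)^{\circ\circ}$.
\end{lemma}
\begin{proof}
The upward closed predicates form a Heyting algebra with $\mathcal V$-indexed
meets and joins, in which $P^\circ$ is the implication $P\Rightarrow Z$. Hence
$P\mapsto P^{\circ\circ}$ is a closure operator that preserves finite meets. Its
fixed points form a distributive lattice with the stated bottom, meets and joins.
Finally, $P\cap P^\circ\subseteq Z$ and
$(P\cup P^\circ)^\circ=P^\circ\cap P^{\circ\circ}\subseteq Z$, so $P^\circ$ is a
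complement of $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barr}]
The preservation properties follow from the universal property of joins and from
distributivity. Suppose that $\tv P\le\tv Q$ and that $P$ holds, so that
$\tv Q=\top$. Apply Lemma~\ref{lem:bool} with $C\defeq\mathbf 1$ and $Z\defeq Q$.
The homomorphism from $\BB$ to the resulting algebra sends $\tv Q$ to
$(Q\to Q)\to Q$. This proposition is therefore true, and so is $Q$.
\end{proof}

\begin{lemma}\label{lem:completion}
There is a Boolean algebra $\BH$ with $\UU_1$-indexed joins, and a Boolean
embedding $\BB\to\BH$ that preserves all meets and joins that exist in $\BB$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:bool} to $\BB$ with the reversed order and
$Z(b)\defeq(b=\bot)$. Send $b$ to ${\downarrow}b\defeq\{c\mid c\le b\}$. We have
$c\in({\downarrow}b)^\circ$ if and only if $c\wedge b=\bot$, so
$({\downarrow}b)^\circ={\downarrow}\neg b$. The map thus lands in $\BH$ and
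preserves complements. It reflects the order and preserves existing meets, and
hence also existing joins.
\end{proof}

We regard $\BB$ as a subalgebra of $\BH$.

\section{Proofs about the Order}\label{app:order}

In every module, $*$ is monotone in both arguments, $b*u\le u$, and
$u=b*u\vee\neg b*u$. A function is local if and only if $b*f\,u=b*f(b*u)$ for all
$b$ and $u$. Taking $y\defeq b*x$ in \eqref{eq:succ} gives
\begin{equation}\label{eq:bsucc}
b*\suc x\le\suc(b*x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The existence of $\val{x\le y}$ for all $y$ is a proposition, which we prove by
induction on $x$. For $\bigvee_ix_i$ and $b*x$, the module laws show that the
stated formulas have the required property.

For $\suc x$, the function $\val{x\le-}$ is available by the induction
hypothesis. Define a monotone function $\Code:\bord\to\BB$ by the eliminator:
\[
\Code(\textstyle\bigvee_iy_i)\defeq\bigvee_i\Code(y_i),\qquad
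\Code(c*y)\defeq c\wedge\Code(y),\qquad
\Code(\suc y)\defeq\val{x\le y}.
\]
The module laws are respected because $\BB$ is a module. For \eqref{eq:succ}, we
must show that $c*y\le y'$ implies $c\wedge\val{x\le y}\le\val{x\le y'}$. This
holds since $(c\wedge\val{x\le y})*x\le c*y\le y'$.

We have $\Code(y)*\suc x\le y$ by induction on $y$, using the module laws in the
first two cases and \eqref{eq:succ} in the third. Conversely, if $b*\suc x\le y$,
then
\[
b=b\wedge\val{x\le x}=\Code(b*\suc x)\le\Code(y).
\]
So we can take $\val{\suc x\le y}\defeq\Code(y)$. This completes the induction
and proves the three equations in the right-hand column.

Next we prove $\forall y.\,\val{x\le y}=\neg\val{y<x}$ by induction on $x$. The
cases $\bigvee$ and $*$ follow from the equations already shown. For $\suc x$ we
need $\val{x<y}=\neg\val{y\le x}$, and use a side induction on $y$. Again the
cases $\bigvee$ and $*$ are immediate. For $\suc y$, the claim reads
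$\val{x\le y}=\neg\val{y<x}$, which is the main induction hypothesis.

For transitivity, $b*x\le y$ and $c*y\le z$ give $(c\wedge b)*x\le z$. The last
claim follows from $x\le\suc x$, which we prove by induction on $x$. The cases
$\bigvee$ and $\mathsf{succ}$ use that $\mathsf{succ}$ is monotone, and the case
$*$ uses \eqref{eq:bsucc}.
\end{proof}

This proof does not use the initiality of $\BB$. It applies over any Boolean
algebra that has the same joins as the module.

\begin{proof}[Proof of Theorem~\ref{thm:wf}]
Let $C:\UU_1$ be the type of nonempty finite lists $(x_0,\dots,x_k)$ in $\bord$
with $x_{i+1}<x_i$, ordered by extension. Let $Z(c)$ say that the last entry of
$c$ is accessible. This predicate is upward closed, because predecessors of
accessible elements are accessible. Let $\mathbb A$ be the algebra of
Lemma~\ref{lem:bool}, and let $h:\BB\to\mathbb A$ be the unique homomorphism. Let
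$G_x(c)$ say that $x$ occurs in $c$, and put $g_x\defeq G_x^{\circ\circ}$. We
claim that
\begin{equation}\label{eq:generic}
g_x\le\bigvee_{y<x}g_y .
\end{equation}
With $H\defeq\bigcup_{y<x}G_y$, it suffices to show $G_x\subseteq H^{\circ\circ}$.
So assume $G_x(d)$ and $H^\circ(d)$; we need $Z(d)$. If the given occurrence of
$x$ is followed by another entry, then $H(d)$ holds, and hence $Z(d)$. Otherwise
$x$ is the last entry. For every $y<x$, the extension of $d$ by $y$ satisfies $H$
and hence $Z$, so $y$ is accessible. Thus $x$ is accessible, which is $Z(d)$.

We now prove, by induction on $z$, that
\begin{equation}\label{eq:refute}
\forall x.\ g_x\wedge h\val{x<z}=\bot .
\end{equation}
The cases $\bigvee$ and $*$ follow from Theorem~\ref{thm:compare}, as $h$
preserves small joins. For $\suc z$, note that $y<x$ implies
$\val{x\le z}\le\val{y<z}$. By \eqref{eq:generic} and the induction hypothesis,
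\[
g_x\wedge h\val{x<\suc z}=g_x\wedge h\val{x\le z}
\le\bigvee_{y<x}\bigl(g_y\wedge h\val{y<z}\bigr)=\bot .
\]
Taking $z\defeq\suc x$ in \eqref{eq:refute} gives $g_x=\bot$, so
$G_x\subseteq Z$. Applied to the one-element list $(x)$, this says that $x$ is
accessible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mp}]
Over this algebra, $x<y$ is $\neg\neg$-stable by Theorem~\ref{thm:compare}. Let
$s:\N\to\mathbf 2$ satisfy $\neg\neg\exists k.\,s_k=\mathsf{tt}$. Put
$m(n)\defeq\bigvee_km_k(n)$, where $m_k(n)$ is the numeral $\max(k-n,0)$ if $k$
is the least index with $s_k=\mathsf{tt}$, and $0$ otherwise. Suppose that
$s_0,\dots,s_n$ are all $\mathsf{ff}$. If some $s_k$ is $\mathsf{tt}$, then
$m(n+1)<m(n)$, so this inequality holds outright by stability. The search for an
index with $s_k=\mathsf{tt}$ therefore terminates, by wellfounded induction on
$m(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
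Let $x$ be pure, and suppose that every pure $z<x$ satisfies $z<y$. We show
$x\le y$ by induction on the purity of $x$. If $x$ is $\suc z$, then $z<x$, so
$z<y$ as required. If $x$ is a join, the induction hypothesis applies to each
member. Extensionality of $\pord$ follows by antisymmetry.

Under $\LEM$, induction on $\BB$ shows that every truth value is $\bot$ or
$\top$. Then $b*x$ is $0$ or $x$, so every Boolean ordinal is pure.

Conversely, assume that $\bord$ is extensional and that $\neg\neg P$ holds. Put
$x\defeq\neg\tv P*1$. If $z<x$, then $\neg\tv P=\top$, which gives $\neg P$. So
$x$ has no predecessors, and $x=0$. Hence $\neg\tv P=\val{0<x}=\bot$, and $P$
holds by Lemma~\ref{lem:barr}.
\end{proof}

\section{Proofs about Recursion and Arithmetic}\label{app:arith}

By Theorem~\ref{thm:compare}, restriction satisfies
\begin{equation}\label{eq:res}
f\res\textstyle\bigvee_ix_i=\bigvee_if\res x_i,\qquad
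f\res(b*x)=b*(f\res x),\qquad
(f\res x)\res x'=f\res x'\ \text{ if }x'\le x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(a)]
We first note that $b*-$ preserves every join $J=\bigvee_yu_y$ that exists, even
a large one. Indeed, if $b*u_y\le v$ for all $y$, then $u_y\le v\vee\neg b*J$ for
all $y$. Hence $J\le v\vee\neg b*J$, and so $b*J\le v$.

The existence of the join $J(x)$ of $f\res x$ is a proposition, so we can use
induction on $x$. By \eqref{eq:res}, we can take
$J(\bigvee_ix_i)\defeq\bigvee_iJ(x_i)$ and $J(b*x)\defeq b*J(x)$. We can take
$J(\suc x)\defeq J(x)\vee f\,x$, because $\val{y\le x}=\val{y<x}\vee\val{y=x}$
and $\val{y=x}*f\,y\le f\,x$, with equality at $y=x$. Finally, if $b*f=b*f'$ and
$b*x=b*x'$, then $b*(f\res x)=b*(f'\res x')$. Locality now follows from the first
paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(b)]
Write $f\approx_xg$ for $f\res x=g\res x$. By \eqref{eq:res}, the $x$ for which
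this holds are closed downwards and under small joins. We have
\begin{equation}\label{eq:contr}
f\approx_xg\;\to\;G\,f\approx_{\suc x}G\,g .
\end{equation}
To see this, let $y$ be given and put $b\defeq\val{y\le x}$. Then $b*y\le x$, so
$G\,f\,(b*y)=G\,g\,(b*y)$. Locality gives $b*G\,f\,y=b*G\,g\,y$.

Call $f$ an \emph{$x$-solution} if $f\approx_xG\,f$. By \eqref{eq:contr}, this
property depends only on $f\res x$.

\emph{Uniqueness.} We show by induction on $x$ that, for all $b$, any two
$(b*x)$-solutions $f,g$ satisfy $f\approx_{b*x}g$. The cases $\bigvee$ and $*$
follow from the module laws. If $f,g$ are $(b*\suc x)$-solutions, then
$f\approx_{b*x}g$ by the induction hypothesis. Hence
$G\,f\approx_{b*\suc x}G\,g$ by \eqref{eq:contr} and \eqref{eq:bsucc}, which
gives the claim.

As a consequence, an $x$-solution $f$ and an $x'$-solution $g$ are compatible:
\begin{equation}\label{eq:compat}
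c*f\,y=c*g\,y\qquad\text{for }c\defeq\val{y<x}\wedge\val{y<x'} .
\end{equation}
This is because both are $(c*\suc y)$-solutions, and $\val{y<c*\suc y}=c$.

\emph{Existence.} By uniqueness, the type of $x$-solutions $f_x$ with
$f_x=f_x\res x$ is a proposition. We inhabit it by induction on $x$. For $b*x$,
take $f_x\res(b*x)$. For $\suc x$, take $(G\,f_x)\res\suc x$, which is a solution
by \eqref{eq:contr}. For $\bigvee_ix_i$, take $f\defeq\bigvee_if_{x_i}$. By
\eqref{eq:compat} we have $f\res x_i=f_{x_i}$, so $f$ is an $x_i$-solution for
each $i$, and thus a solution at the join.

Put $F\,y\defeq f_{\suc y}\,y$. By \eqref{eq:compat}, we have
$\val{y<x}*F\,y=f_x\,y$ for all $x,y$. Any two arguments lie below a common $x$,
so $F$ is local because $f_x$ is. Then $F$ is an $x$-solution for every $x$,
which means $F=G\,F$. Uniqueness of solutions shows that there is no other fixed
point.

Finally, suppose that $b*G\,f=b*G'f$ for all $f$. By \eqref{eq:res}, $\fix\,G$ is
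a $(b*x)$-solution for $G'$. Hence $\fix\,G\approx_{b*x}\fix\,G'$ for every $x$,
that is, $b*\fix\,G=b*\fix\,G'$.
\end{proof}

We interpret connectives and quantifiers by the operations of $\BH$, and call a
formula \emph{valid} if its value is $\top$ under every assignment.

\begin{lemma}\label{lem:ti}
Transfinite induction is valid for every $\varphi:\bord\to\BH$.
\end{lemma}
\begin{proof}
Let $e$ be the value of $\forall y.\,(\forall z<y.\,\varphi(z))\to\varphi(y)$. We
show $\forall y.\ e\wedge\val{y<x}\le\varphi(y)$ by induction on $x$. The cases
$\bigvee$ and $*$ follow from Theorem~\ref{thm:compare}. For $\suc x$, we have
\[
e\wedge\val{y\le x}\wedge\val{z<y}\le e\wedge\val{z<x}\le\varphi(z)
\]
for all $z$, and so $e\wedge\val{y\le x}\le\varphi(y)$ by the definition of $e$.
Taking $x\defeq\suc y$ gives $e\le\varphi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
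A predicate $P$ on index sorts gets the value $\tv P$. Bounded formulas have
values in $\BB$ by Theorem~\ref{thm:rec}(a), and these agree with their values in
$\BH$ by Lemma~\ref{lem:completion}. The functions $\mathsf{succ}$, $\bigvee$,
$*$, $\val{-\le-}$, bounded suprema and the Boolean operations are local. A term
is therefore local in its ordinal variables and in the interpretation of any
function symbol.

It remains to interpret recursive symbols. Let $t(\vec x,\phi)$ be local in
$\vec x:\bord^k$ and $\phi:\Loc(\bord^k,\bord)$. By induction on $k$, we
construct a local function $F=\rec_k(t)$, depending locally on $t$, with
\[
F(\vec x)=t\bigl(\vec x,\ \lambda\vec v.\,\val{\vec v<_{\mathrm{lex}}\vec x}*F(\vec v)\bigr).
\]
Put $\rec_0(t)\defeq t(0)$. For $k+1$, apply Theorem~\ref{thm:rec}(b) with
$X\defeq\Loc(\bord^k,\bord)$ to
\[
G\,f\,x\defeq\rec_k\Bigl(\lambda\vec z\,\psi.\ t\bigl(x,\vec z,\
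\lambda u\,\vec v.\ (f\res x)\,u\,\vec v\ \vee\ \val{u=x}*\psi\,\vec v\bigr)\Bigr).
\]
This is local in $x$ because $\rec_k$ is local, and it is contractive because it
mentions $f$ only through $f\res x$. Its fixed point $F$ satisfies the required
equation, since $\val{u=x}*F\,x=\val{u=x}*F\,u$. It depends locally on $t$ by the
last part of Theorem~\ref{thm:rec}(b).

We check that the axioms are valid. The equality axioms express locality, and the
axioms for the order, $0$ and $\mathsf{succ}$ follow from
Theorem~\ref{thm:compare}. That theorem also gives
$\val{x<\omega}=\bigvee_n\val{x=n}$, so $\omega$ is nonzero, is closed under
successors, and has only zero and successors below it. The axiom for
$[\varphi]\,u$ holds as $b\le\val{b*u=u}$ and $\neg b\le\val{b*u=0}$. Since $b*-$
preserves existing joins, $\val{\bigvee_yu_y\le z}$ is the meet of the values
$\val{u_y\le z}$. This gives the axioms for $\vee$ and for both kinds of $\sup$.
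The recursion equations hold by construction, and induction is
Lemma~\ref{lem:ti}.

Classical logic is sound for Boolean values, so every theorem of $\OA$ is valid.
A positive formula is true if and only if it has value $\top$: this holds for
atoms, and a meet is $\top$ exactly if all its members are. A valid implication
between positive formulas is therefore true.
\end{proof}

If $f:\Loc(\bord,\bord)$ is monotone and $b\defeq\val{y\le x}$, then
$b*f\,y\le f(b*y)\le f\,x$. Together with \eqref{eq:res}, this gives
\begin{equation}\label{eq:mono}
\sup_{y<\suc x}f\,y=f\,x,\qquad
\sup_{y<\bigvee_ix_i}f\,y=\bigvee_i\,\sup_{y<x_i}f\,y .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
The statements about $\bord$ are Horn laws provable in $\OA$. For those about
infima, the law has an extra variable of the index sort, which expresses that the
family is inhabited.

Let $x$ be pure, let $f$ be local and monotone, and suppose that $f\,z$ is pure
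for all pure $z<x$. Then $\sup_{y<x}f\,y$ is pure, by \eqref{eq:mono} and
induction on the purity of $x$. Closure of $\pord$ under $+$, $\cdot$ and
$\oplus$ now follows from their defining equations by wellfounded induction,
nested in the case of $\oplus$. For exponentiation, use the Horn law
$0<x\to x^y=1\vee\sup_{z<y}(x^z\cdot x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:term}]
By Lemma~\ref{lem:barr}, a geometric formula $\gamma$ has the value $\tv\gamma$.
If $\gamma$ holds, then $\delta$ holds and has value $\top$. Hence
$\tv\gamma\le\val\delta$, and the sentences in $\Gamma$ are valid. By soundness,
$\tv{j\prec i}\le\val{u(j)<u(i)}$. So $j\prec i$ implies $u(j)<u(i)$, and
Theorem~\ref{thm:wf} applies.
\end{proof}

For Theorem~\ref{thm:zfc} we use G\"odel's construction \cite{Godel}, in the form
that builds the constructible universe from ordinals alone \cite{Takeuti}.
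Classical higher-order logic proves the following. \emph{Let $\Theta$ be a
well-order that has a limit element. Suppose that
\begin{enumerate}
\item[(i)] every function from a proper initial segment of $\Theta$ to $\Theta$
  is bounded, and
\item[(ii)] for every $x$ there is $\kappa$ such that the segment below $\kappa$
  does not inject into the segment below $x$.
\end{enumerate}
Then there is a model $L_\Theta$ of $\ZFC$ whose ordinals are isomorphic to
$\Theta$.}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
By resizing, we may take $\BH$ in $\UU_1$, and it has joins of arbitrary
families. So $\BH$-valued sets interpret classical higher-order logic
\cite{FourmanScott}, with predicates given by the $\BH$-valued functions that
respect $\val{-=-}$. Let $\Theta$ be defined like $\bord$, but over $\BH$ and
with $\UU_1$-indexed joins. The proofs of Theorem~\ref{thm:compare} and
Lemma~\ref{lem:ti} apply to $\Theta$. Thus both $\bord$ and $\Theta$ are
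well-orders in this interpretation, and $\Theta$ has the limit element $\omega$.

\emph{Step 1: the type $D_x\defeq\{y:\Theta\mid y\le x\}$ is equivalent to a type
in $\UU_1$.} By univalence this is a proposition, so we use induction on $x$. By
resizing, it suffices to embed $D_x$ in such a type. We have
$D_{b*x}\subseteq D_x$. An element $y$ is determined by the function $\val{-<y}$,
since $\val{y\le z}=\neg\val{z<y}$. If $y\le\bigvee_ix_i$ and
$b_i\defeq\val{z<x_i}$, then
\[
\val{z<y}=\textstyle\bigvee_i\bigl(b_i\wedge\val{b_i*z<y}\bigr),\qquad b_i*z\le x_i .
\]
So $D_{\bigvee_ix_i}$ embeds in $(\Sigma_iD_{x_i})\to\BH$. In the same way, with
$b\defeq\val{z\le x}$, the type $D_{\suc x}$ embeds in $D_x\to\BH$.

\emph{Step 2: for every predicate $\varphi$ on $\Theta$, we construct
$w(\varphi):\Theta$ such that $(\exists z.\,\varphi)\to\exists z\le
w(\varphi).\,\varphi$ is valid.} Let $\varphi'(z)$ be the value of ``$z$ is least
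with $\varphi$''. For each $b:\BH$, there is at most one $z$ with $z=b*z$ and
$b\le\varphi'(z)$, because two such elements satisfy $b\le\val{z=z'}$. By
resizing, the pairs $(b,z)$ of this kind form a type in $\UU_1$. Let $w(\varphi)$
be the join of their second components. For any $z$ and $b\defeq\varphi'(z)$, the
pair $(b,b*z)$ is of this kind. Hence $\varphi'(z)\le\val{z\le w(\varphi)}$, as
required.

\emph{Step 3: (i) and (ii) are valid.} For (i), let $F$ be a binary relation. For
any $y$ and $b\defeq\val{y<x}$, we have $b*y\in D_x$ and $b\le\val{y=b*y}$. So it
is valid that $\bigvee_{y:D_x}w(F(y,-))$ bounds $F$ if $F$ is a function on the
segment below $x$.

For (ii), the same observation shows that a relation $R$ on the segment below $x$
is determined by its values on $D_x\times D_x$. These relations thus form a type
in $\UU_1$. Let $\varphi_R(z)$ say that $R$ is isomorphic to the order $\le$ on
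the segment below $z$, and put $\kappa\defeq\bigvee_R\suc w(\varphi_R)$. We argue
in the interpretation. An injection of the segment below $\kappa$ into the
segment below $x$ would give an $R$ for which $\kappa$ is the only element that
satisfies $\varphi_R$. Then $\kappa\le w(\varphi_R)<\kappa$, which is absurd.

\emph{Step 4.} The type $\Theta$ is a module over $\BB$ that satisfies
\eqref{eq:succ}, so there is a homomorphism $e:\bord\to\Theta$. It satisfies
$\val{x\le y}\le\val{e\,x\le e\,y}$, and likewise for $<$. In the interpretation,
$\bord$ therefore embeds in $\Theta$, and so is isomorphic to an initial segment
of the ordinals of $L_\Theta$. Such an isomorphism preserves $0$, $\omega$,
successors, bounded quantifiers and least upper bounds. It commutes with each
symbol $F$ in turn, by lexicographic induction on the arguments, since the same
recursion equation holds on both sides.

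A finitary Horn law provable in $\ZFC$ holds in $L_\Theta$. Being universal, it
passes to this initial segment, and so is valid in $\bord$. It is then true, as
in the proof of Theorem~\ref{thm:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disj}]
The values $b_j\defeq\tv{P_j}\wedge\neg\tv{P_{j-1}}$ are pairwise disjoint and
have join $\top$. Put $\vec x\defeq\bigvee_jb_j*\vec a_j$, so that
$b_j*\vec x=b_j*\vec a_j$. By locality, $b_j\le\val{\varphi(\vec x)}$ and
$b_j\le\neg\val{\psi_j(\vec x)}$. Thus $\varphi(\vec x)$ is true, and by
assumption some $\psi_j(\vec x)$ is true. Then $b_j=\bot$, and
Lemma~\ref{lem:barr} gives $P_j\to P_{j-1}$.
\end{proof}

\section{Proofs about the Interpretations}\label{app:maps}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
On $\brw$, we define $\rk$ together with a proof that it preserves $\le$. Each
constructor of $\le$ is a law of $\bord$, and bisimilar sequences have equal
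joins by antisymmetry. The map preserves successors, and hence $<$. The
arithmetic of $\brw$ is given by equations for zero, successors and limits.
These are Horn laws provable in $\OA$, so $\rk$ preserves the operations, by
induction on the second argument. The embedding $\cnf\to\brw$ preserves the order
and the operations \cite[Section 5.1]{KNX21}. The composite reflects the
relations because $\cnf$ is trichotomous and $<$ on $\bord$ is irreflexive.

On $\ord$, the map preserves $<$ by definition, and $\le$ because simulations
preserve initial segments. The initial segments of a supremum are those of its
members, and the initial segments of $\alpha+1$ are $\alpha$ and those of
$\alpha$. So suprema and successors are preserved. The operations on $\ord$
satisfy \cite{exp}
\[
\alpha+\beta=\alpha\vee\sup_{b:\beta}(\alpha+\beta_{/b}+1),\quad
\alpha\cdot\beta=\sup_{b:\beta}(\alpha\cdot\beta_{/b}+\alpha),\quad
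\alpha^\beta=1\vee\sup_{b:\beta}(\alpha^{\beta_{/b}}\cdot\alpha),
\]
the last for $\alpha\ge1$. By \eqref{eq:mono}, the operations on $\bord$ satisfy
the corresponding equations at $\rk(\beta)=\bigvee_b\suc\rk(\beta_{/b})$.
Preservation follows by transfinite induction on $\beta$.

Under $\LEM$, the type $\ord$ is trichotomous, so $\rk$ is injective and its
fibres are propositions. They are inhabited by induction on $\bord$, as $b*x$ is
$0$ or $x$. Conversely, let $P$ be a proposition. Then $\rk(P)\le1$, and the Horn
law $x\le1\to x+1=1+x$ gives $\rk(P+1)=\rk(1+P)$. If $\rk$ is injective, then
$P+1=1+P$ has an element without predecessors. If this element lies in the left
summand of $P+1$, then $P$ holds, and otherwise $\neg P$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cnf}]
One direction follows from Theorem~\ref{thm:maps}. For the other, let
$\forall\vec x.\,\chi(\vec x)$ be a law that is true in $\cnf$. It suffices to
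show that $\chi$ is valid.

For $n\ge1$, let $E_n\subseteq\cnf$ consist of the normal forms whose exponents
are natural numbers below $n$, and let $C_n$ consist of those whose exponents lie
in $E_n$. Then $C_n$ contains $0,1,\omega$ and is closed under $+$ and $\cdot$.
For $\gamma:\bord^n$, define
\begin{align*}
a[\gamma]&\defeq\omega^{\gamma_{k_1}}+\dots+\omega^{\gamma_{k_l}}
&&\text{for }a=\omega^{k_1}+\dots+\omega^{k_l}\text{ in }E_n,\\
t\{\gamma\}&\defeq\omega^{a_1[\gamma]}+\dots+\omega^{a_m[\gamma]}
&&\text{for }t=\omega^{a_1}+\dots+\omega^{a_m}\text{ in }C_n.
\end{align*}
Let $\mathsf{inc}(\gamma)$ be the formula $0=\gamma_0<\dots<\gamma_{n-1}$. The
clauses that define $<$ and $+$ on $\cnf$ only compare exponents, and those for
multiplication only compare and add them \cite[Sections 3.1 and 4.4]{KNX21}. Each
clause, read for normal forms with arbitrary ordinals as exponents, is a theorem
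of $\OA$. By induction on normal forms, $\OA$ thus proves from
$\mathsf{inc}(\gamma)$ each instance of the statement that $a\mapsto a[\gamma]$
preserves $0,1,+,<$, and then that $t\mapsto t\{\gamma\}$ preserves
$0,1,\omega,+,\cdot,<$. By trichotomy, negated atoms are preserved too. Since
$\chi(\vec t)$ holds in $\cnf$, we obtain
\begin{equation}\label{eq:cover}
\val{\mathsf{inc}(\gamma)\wedge\vec x=\vec t\{\gamma\}}\le\val{\chi(\vec x)}
\qquad\text{for all $n$, $\gamma$ and $\vec t$ in $C_n$.}
\end{equation}

We finish by showing that the left-hand sides have join $\top$ in $\BH$. Let
$N(x)$ be the join of
\[
\val{x=\omega^{a_1}+\dots+\omega^{a_m}\ \wedge\ a_1\ge\dots\ge a_m}
\]
over all finite lists $a_1,\dots,a_m$ in $\bord$. The theory $\OA$ proves that
every $x\neq0$ is of the form $\omega^a+y$ with $y<x$ and $y<\omega^{a+1}$.
Prefixing $a$ to a list for $y$ gives a list for $x$, so $N(x)=\top$ for all $x$
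by Lemma~\ref{lem:ti}. Apply this to each entry of $\vec x$, and then to each of
the finitely many exponents obtained. Finally, sort the resulting exponents of
exponents, together with $0$, and remove repetitions. This is a finite case
distinction by trichotomy, which is valid. The cases have join $\top$, and each
of them lies below a left-hand side of \eqref{eq:cover}. Hence
$\val{\chi(\vec x)}=\top$.
\end{proof}

\end{document}
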